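\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Disc}{Disc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\title{On the error term in the square-free sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Take an irreducible polynomial with integer coefficients, either in one variable or homogeneous in two, and count its square-free values at arguments of size at most $N$. For cubic polynomials, and for binary forms of degree at most $6$, an asymptotic formula has long been known. Helfgott \cite[Theorems 5.1 and 5.2]{He1} studied how small its error term can be made. These are the best error terms that we have found in the literature:
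\begin{center}\begin{tabular}{l|ll}
degree & polynomial & binary form\\ \hline
$3$ & $N^{1-c}$, some $c>0$ & $N^{4/3}(\log N)^A$\\
$4$ & & $N^{4/3}(\log N)^A$\\
$5$ & & $N^{1.9537\dotsc+\epsilon}$\\
$6$ & & $N^2/(\log N)^{c}$, some $c>0$
\end{tabular}\end{center}
Their sources are discussed in section \ref{sec:past}. We shall prove the following bounds (Theorems \ref{thm:cubic} and \ref{thm:forms}):
\begin{center}\begin{tabular}{l|ll}
degree & polynomial & binary form\\ \hline
$3$ & $N^{4\sqrt2/9+\epsilon}$ & $N^{1+\epsilon}$\\
$4$ & & $N^{13/10+\epsilon}$\\
$5$ & & $N^{79/50+\epsilon}$\\
$6$ & & $N^{11/6+\epsilon}$
\end{tabular}\end{center}
The exponent $4\sqrt2/9=0.6285\dotsc$ for cubic polynomials is our main result. The exponent for cubic forms is best possible.

Section \ref{sec:sieve} reduces the problem to counting values with a large square divisor. Each such value gives a factorization $n-\theta=\alpha^2\beta$ in a number field. The determinant method sorts the factorizations into boxes so small that those in any one box lie on a hypersurface. For a cubic polynomial, about $N^{4\sqrt2/9}$ boxes suffice. Counting on each hypersurface separately costs a further power of $N$, since the hypersurface depends on the box and may be very singular there.

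In section \ref{sec:large} we treat many hypersurfaces at once. If there are too many factorizations, some box contains many surfaces or curves that are rich in points. We take a tight cluster of points from each and put all the clusters into one determinant. This determinant is block triangular, and the savings from the box and from the clusters add up. For cubic polynomials, the number of factorizations turns out to be bounded by the number of boxes, up to a factor $N^\epsilon$.

\section{Notation}
Throughout, $F\in\Z[x_1,x_2]$ is a form of degree $d$, $3\le d\le6$, irreducible over $\Q$. We put $f(x)=F(x,1)$, choose a root $\theta$ of $f$, and let $K=\Q(\theta)$. We write $\ell(m)$ and $\ell_2(m)$ for the numbers of zeros of $f$ in $\Z/m$ and of $F$ in $(\Z/m)^2$, and $|\x|=\max(|x_1|,|x_2|)$.

Coordinates on $K$ refer to the basis $1,\theta,\dotsc,\theta^{d-1}$. The conjugates of $\alpha\in K$ are $\alpha_1,\dotsc,\alpha_d$, and its norm is $\Nm\alpha$. We call $\alpha$ \emph{nearly integral} if its coordinates have denominators $O(1)$. A rational number has \emph{polynomial size} if its numerator and denominator are $N^{O(1)}$. Varieties are complex and irreducible.

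Implied constants may depend on $F$ and on all auxiliary parameters, but not on $N$, which we take to be large. The exceptions are the constants in dimension counts and in terms written $O(k)$, $O(1/\nu)$ or $O(\nu^j)$; these depend at most on $F$.

\section{Sieving}\label{sec:sieve}
There are two cases.
\begin{itemize}
\item In the \emph{polynomial case}, $d=3$. A \emph{solution} is a pair $\x=(n,1)$ with $N\le n<2N$ and $q^2|f(n)$ for some square-free $q\ge N^{1/2}$.
\item In the \emph{homogeneous case}, a \emph{solution} is a coprime pair $\x$ with $N\le|\x|<2N$ and $q^2|F(\x)$ for some square-free $q\ge N$.
\end{itemize}
We fix one such $q$ for each solution, and write $\delta(N)$ for the number of solutions.

We have $\ell(p^2)\ll1$, and $\{\x:p^2|F(\x)\}$ is the union of $p\Z^2$ and $O(1)$ lattices of index $p^2$. A lattice of index $q^2$ contains $O(1+N^2/q^2)$ coprime pairs with $|\x|<2N$. Hence, in both cases,
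\begin{equation}\label{eq:oneq}
\text{a given $q$ belongs to at most $N^{o(1)}$ solutions.}
\end{equation}

\begin{prop}\label{prop:sieve1}
Suppose $\delta(N)\ll N^\vartheta$ in the polynomial case, where $\vartheta\ge1/2$. Then the number of $n\le N$ with $f(n)$ square-free is
$N\prod_p(1-\ell(p^2)/p^2)+O(N^{\vartheta+\epsilon})$.
\end{prop}
\begin{proof}
The number in question is $\sum_q\mu(q)\#\{n\le N:q^2|f(n)\}$. Since $\ell(q^2)\ll q^\epsilon$ for square-free $q$, the terms $q\le N^{1/2}$ give the main term with an error $O(N^{1/2+\epsilon})$. To bound the rest, split the range of $n$ dyadically and use the divisor bound.
\end{proof}

\begin{prop}\label{prop:sieve2}
Suppose $\delta(N)\ll N^\vartheta$ in the homogeneous case, where $\vartheta\ge1$. Then the number of $\x\in\Z^2$ with $|\x|\le N$ and $F(\x)$ square-free is
$4N^2\prod_p(1-\ell_2(p^2)/p^4)+O(N^{\vartheta+\epsilon})$.
\end{prop}
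\begin{proof}
Let $q$ range over square-free numbers. Suppose $q\ge|\x|$, $q^2|F(\x)$ and $\x=g\x'$ with $\x'$ a coprime pair. Then $q'=q/\gcd(q,g)$ satisfies $q'\ge|\x'|$ and $q'^2|F(\x')$. Summing over $g$, we get
\begin{equation}\label{eq:pairs}
\#\{(\x,q):0<|\x|\le V,\ q\ge|\x|,\ q^2|F(\x)\}\ll V^{\vartheta+\epsilon}.
\end{equation}
This bounds the terms $q>N$ in
$\sum_q\mu(q)\#\{0<|\x|\le N:q^2|F(\x)\}$.

For $q\le N$, inclusion-exclusion expresses the condition $q^2|F(\x)$ as a signed sum over $O(q^\epsilon)$ lattices $L$, on each of which it holds. If $\lambda$ is the least non-zero value of $|\x|$ on $L$, then $L$ has $4N^2/[\Z^2:L]+O(1+N/\lambda)$ points with $|\x|\le N$. The errors with $\lambda>q$ total $O(N^{1+\epsilon})$. By (\ref{eq:pairs}), those with $\lambda\le q$ and $\lambda\asymp V$ total $O(N^{1+\epsilon}V^{\vartheta-1})$, and $V\ll N$. Finally, $\ell_2(q^2)\ll q^{2+\epsilon}$, so completing the main term costs $O(N^{1+\epsilon})$.
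\end{proof}

\section{Large square divisors}\label{sec:large}
\subsection{Factorizations}
For $w=(w_1,\dotsc,w_{d-1})$ put $\alpha(w)=1+\sum_i w_i\theta^i$. Fix $\rho>0$ so small that $\Nm\alpha(w)\ne0$ for all complex $w$ with $|w_i|\le10\rho$.

\begin{lem}\label{lem:fact}
Every solution has a factorization $x_1-\theta x_2=\alpha^2\beta$ with $\alpha$ and $\beta$ nearly integral, $|\alpha_i|\asymp q^{1/d}$ for all $i$, and $q|c\Nm\alpha$ for a fixed positive integer $c$. We can arrange that $\alpha=a_0\alpha(w)$ with $a_0\in\Q$ and $|w_i|\le\rho/2$.
\end{lem}
\begin{proof}
Let $p|q$, $p\nmid F(1,0)\Disc F$. Exactly one prime $\mathfrak p$ above $p$ divides $x_1-\theta x_2$. It has norm $p$, so $\mathfrak p^2$ divides $x_1-\theta x_2$. The product $\mathfrak a$ of these primes has norm $\asymp q$. By Minkowski's theorem, it contains an $\alpha\ne0$ whose conjugates are all $O(q^{1/d})$. Then $(\alpha)\mathfrak a^{-1}$ has norm $O(1)$, and the first assertion follows.

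Now $\alpha/q^{1/d}$ lies in a fixed compact subset of $(K\otimes\mathbb R)^*$, a group in which $K^*$ is dense. Multiplying $\alpha$ by an element of a fixed finite subset of $K^*$ gives the second assertion.
\end{proof}

The coordinates of $x_1-\theta x_2$ are coprime. Therefore each of its factors $\alpha$, $\beta$ and $\alpha\beta$ is determined, up to $O(1)$ choices, by its class in $K^*/\Q^*$. The divisor bound and (\ref{eq:oneq}) now give:
\begin{equation}\label{eq:const}
\text{at most $N^{o(1)}$ solutions share the class of $\alpha$, or that of $\alpha\beta$.}
\end{equation}

\subsection{Homogeneous cubics}
\begin{prop}\label{prop:three}
In the homogeneous case with $d=3$, we have $\delta(N)\ll N^{1+\epsilon}$.
\end{prop}
\begin{proof}
Let an integral ternary quadratic form have determinant $D\ne0$, and let $D_0$ be the greatest common divisor of the $2\times2$ minors of its matrix. By \cite[Corollary 2]{BH}, it has
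$O\bigl((1+VD_0^{1/2}|D|^{-1/3})|D|^\epsilon\bigr)$
primitive zeros with coordinates at most $V$ in absolute value.

For fixed $\beta$, the element $\alpha$ is a zero of the quadratic form ``coefficient of $\theta^2$ in $\alpha^2\beta$''. Its matrix is a fixed non-singular matrix times that of multiplication by $\beta$. After clearing a bounded denominator, we have $|D|\asymp|\Nm\beta|$, and $D_0$ is comparable to the content of $(\Nm\beta)/\beta$. This element divides $\Nm(x_1-\theta x_2)/(x_1-\theta x_2)$ with a nearly integral quotient. Among the coordinates of the latter are $x_2^2$ and a fixed quadratic form $x_1^2+x_2(\dotsb)$. Hence $D_0\ll1$.

Consider the solutions with $q\asymp A$ and $|\Nm\beta|\asymp B$, so that $A\gg N$ and $B\ll N^3/A^2$. The conjugates of $\beta$ are $O(N)$, so there are $O(BN^\epsilon)$ choices of $\beta$. Up to a factor $N^\epsilon$, the number of these solutions is
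\[\ll B\bigl(1+(A/B)^{1/3}\bigr)\ll N^3/A^2+N^2/A\ll N.\qedhere\]
\end{proof}

\subsection{Spread sets and blocks}\label{subs:blocks}
Let $U$ be the set of $(w,n)\in\A^d$ with $\Nm\alpha(w)\ne0$. The map
\[(w,n)\mapsto(\alpha,\beta)=\bigl(\alpha(w),(n-\theta)/\alpha(w)^2\bigr)\]
identifies $U$ with an open part of the subscheme $X\subset\PP^{d-1}\times\PP^{d-1}$ where the last $d-2$ coordinates of $\alpha^2\beta$ vanish. Over $\Nm\alpha\ne0$, this subscheme is a $\PP^1$-bundle. The part where exactly $j\ge1$ of the $\alpha_i$ vanish has dimension $d-1-j+\max(1,j-1)<d$. Thus $X$ is a variety of dimension $d$, and a complete intersection of $d-2$ forms of bidegree $(2,1)$.

Let $R_{u,v}$ be the space of functions on $U$ given by complex forms of bidegree $(u,v)$ in $(\alpha,\beta)$; it is zero if $u<0$ or $v<0$. Note that $1,w_i\in R_{1,0}$ and $1,n\in R_{2,1}$. By B\'ezout's theorem, for large $u$ and $v$,
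\begin{equation}\label{eq:dim}
\dim R_{u,v}=\frac1{d!}\sum_{j=1}^{d-1}\binom dj\binom{d-2}{j-1}2^{d-1-j}u^jv^{d-j}+O\bigl((u+v+1)^{d-1}\bigr).
\end{equation}
By monotonicity, this holds for all $u,v\ge0$.

Given a large integer $\nu$, define a chain $R=R^0\supset R^1\supset\dotsb$ by
\[R^l=\begin{cases}R_{2\nu-2l,\nu-l}&\text{in the polynomial case,}\\ R_{6\nu-l,\nu}&\text{in the homogeneous case.}\end{cases}\]
Let $h=\dim R$, and let $\Lambda\subset R$ be the lattice spanned by the monomials. Choose $\Delta=\Delta(\nu)$ so that $(\Nm\alpha(w))^{2\nu}R$ consists of polynomials of degree at most $\Delta$. Let $0<\kappa\le1/100$.

\begin{defn}
A non-empty finite subset $S'$ of a variety $Y\subset\A^d$ is \emph{$\kappa$-spread in $Y$} if every polynomial of degree at most $\Delta\deg Y$ either vanishes on $Y$ or has at most $\kappa\#S'$ zeros in $S'$.
\end{defn}

Any large set of solutions with $x_2>0$ yields a spread set, as follows. Take the $\alpha$ of Lemma \ref{lem:fact} and multiply it by each of the elements $1+J^{-2}\sum_i j_i\theta^i$ with $1\le j_i\le J$, where $J$ is a large constant. This gives $J^{d-1}$ factorizations of each solution. They have the properties in the lemma, with $\rho$ in place of $\rho/2$. Let $S\subset U$ be the set of the corresponding points $(w,n)$, where $n=x_1/x_2$. Their coordinates have polynomial size.

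A non-zero polynomial of degree at most $\Delta$ vanishes identically in $w$ for at most $\Delta$ values of $n$. For any other $n$, it vanishes at no more than a fraction $\Delta/J$ of the $J^{d-1}$ points. Hence $S$ is $\kappa$-spread in $\A^d$ if $J$ is large.

If $G\in R$ has bidegree $(u,v)$ and $P\in S$, we write $G(P)$ for the value of $G$ at the factorization $(\alpha,\beta)$ that gave $P$. Thus $G(P)=a_0^{u-2v}x_2^v\,G(w,n)$. For $G\in\Lambda$, this number has denominator $O(1)$.

\begin{lem}\label{lem:stop}
Let $S'$ be $2\kappa$-spread in a variety $Y$ of degree $O(1)$. Let $\mathcal P_0=\{S'\},\mathcal P_1,\dotsc,\mathcal P_b$ be partitions of $S'$, with $b=O(1)$, such that each cell of $\mathcal P_j$ is a union of $O(Q)$ cells of $\mathcal P_{j+1}$. Then there are $j\le b$ and a set $S''$ inside a cell of $\mathcal P_j$ such that:
\begin{enumerate}
\item $S''$ is $2\kappa$-spread in $Y$, and $\#S''\gg Q^{-j}\#S'$;
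\item if $j<b$, at least half of $S''$ is a disjoint union of \emph{pieces}, each with $\gg Q^{-j-1}\#S'$ points and each $\kappa$-spread in a proper subvariety of $Y$ of degree $O(1)$.
\end{enumerate}
If $Y=\A^d$, the hypersurfaces arising in (2) have degree at most $\Delta$.
\end{lem}
\begin{proof}
Every non-empty finite $T\subset Y$ has a subset of size $\gg\#T$ that is $\kappa$-spread in a subvariety of degree $O(1)$, possibly $Y$ itself. Indeed, if $T$ is not $\kappa$-spread in $Y$, pass to the component of the offending zero locus that contains the most points of $T$, and repeat.

Start with $j=0$ and $S''=S'$. If $j<b$, apply this remark repeatedly to the cell of $\mathcal P_{j+1}$ with the most remaining points. We remove in this way spread sets of size $\gg\#S''/Q$, until half of $S''$ is gone. If one of them is spread in $Y$ itself, make it the new $S''$ and increase $j$ by $1$. Otherwise stop.
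\end{proof}

\begin{lem}\label{lem:hensel}
Let $S'\subset S$ be $\kappa$-spread in a variety $Y$ of dimension $r\ge1$ and degree $O(1)$. Let $\xi_1,\dotsc,\xi_r$ be coordinate functions algebraically independent on $Y$, and let $\lambda>0$. There are a prime $p\asymp N^\lambda$, avoiding any $O(1)$ given primes, and a set $S'_p\subset S'$ with $\#S'_p\ge\#S'/2$, such that:
\begin{enumerate}
\item the points of $S'_p$ are $p$-integral, and $a_0$, $x_2$, $\Nm\alpha$ are $p$-adic units at them;
\item $S'_p$ meets $O(p^r)$ classes modulo $p$;
\item at each $P_0\in S'_p$, the $\xi_i-\xi_i(P_0)$ are local parameters on $Y$. The expansions of the coordinates and of the elements of $\Lambda$ in these parameters have $p$-integral coefficients, and are valid at all points of $S'_p$ congruent to $P_0$ modulo $p$.
\end{enumerate}
If $Y=Y'\times\A^1$ and $\xi_r=n$, then (2) and (3) also hold for classes of $w$ alone, with $r-1$ in place of $r$ and with coefficients that are polynomials in $n$.
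\end{lem}
\begin{proof}
Each other coordinate $\xi$ satisfies an irreducible equation $g_\xi(\xi_1,\dotsc,\xi_r,\xi)=0$ on $Y$, of degree at most $\deg Y$. Since $S'$ is spread, $g_\xi$ is, up to scalars, the only polynomial of its degree in these variables that vanishes on $S'$. By Cramer's rule we may take it to have integer coefficients of polynomial size. Discard the zeros of each $\partial g_\xi/\partial\xi$; they make up at most a fraction $d\kappa$ of $S'$.

At a remaining point, only $O(1)$ primes in $[N^\lambda,2N^\lambda]$ violate (1) or divide one of these derivatives. So some prime in this range is acceptable at all but $o(\#S')$ of the points. Now (2) is clear, and (3) follows from Hensel's lemma. For the last assertion, note that the $g_\xi$ do not then involve $n$.
\end{proof}

The set $S'_p$ is $2\kappa$-spread in $Y$. By (2) and (3), each of its classes modulo $p^j$ splits into $O(p^r)$ classes modulo $p^{j+1}$.

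All varieties below carry spread sets of rational points, so vanishing on them is a condition on $R$ defined over $\Q$. For a finite union $W$ of such varieties, let $\Lambda_W$ be the group of elements of $\Lambda$ that vanish on $W$. We call $\Lambda_W/\Lambda_{W\cup Y}$ the \emph{block of $Y$ after $W$}. If $G_1,\dotsc,G_k$ is a basis of it, its \emph{determinant} at points $P_1,\dotsc,P_k\in S\cap Y$ is $\det(G_i(P_j))$. We can make this non-zero by choosing the $P_j$ in any given spread subset of $Y$.

Let $A^l$ be the space of restrictions to $Y$ of the elements of $R^l$ that vanish on $W$, and put
\[I(W,Y)=\sum_{l\ge1}\dim A^l.\]
We say that $Y_1,\dotsc,Y_b\subset Y$ \emph{fill} $Y$ if every element of $R$ vanishing on all of them vanishes on $Y$. The subvarieties in Lemma \ref{lem:stop}(2) fill $Y$.

Suppose that $Y_1,\dotsc,Y_b$ fill $Y$, and let $W_i=W\cup Y_1\cup\dotsb\cup Y_{i-1}$. Filtering each $R^l$ by vanishing on the $W_i$, we obtain
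\begin{equation}\label{eq:add}
I(W,Y)=\sum_i I(W_i,Y_i).
\end{equation}
The same filtration splits the block of $Y$ after $W$ into the blocks of $Y_i$ after $W_i$. Choose on each $Y_i$ as many points as the rank of its block. The resulting matrix is block triangular, so \emph{the determinant for $Y$ is, up to sign, the product of the determinants for the $Y_i$}.

\subsection{Homogeneous quartics, quintics and sextics}
In this subsection we are in the homogeneous case. Let $\eta>0$ be small.

\begin{lem}\label{lem:tree}
Let $S'\subset S$ be $\kappa$-spread in a variety $Y$ of degree $O(1)$ and dimension at most $r$, with $\#S'\ge N^H$. For any $W$, there are points of $S'$ at which the determinant of the block of $Y$ after $W$ is non-zero and divisible by an integer $\gg N^{(H-2r\eta)I(W,Y)}$. This integer may be taken prime to any $O(1)$ given primes.
\end{lem}
\begin{proof}
We use induction on $r$. If $r=0$ or $H\le\eta$, only non-vanishing is asserted. Otherwise, by (\ref{eq:const}), the projection of $Y$ to $w$-space has dimension $k\ge1$. Let $\xi_1,\dotsc,\xi_k$ be algebraically independent coordinates among the $w_i$. If $\dim Y=k+1$, then $Y=Y'\times\A^1$, and by a class we shall mean a class of $w$ alone.

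Apply Lemma \ref{lem:hensel} with $p\asymp N^{\eta/k}$. Then apply Lemma \ref{lem:stop} to $S'_p$, with $Q=N^\eta$ and the partitions into classes modulo $p^j$, $j\le b=\lfloor H/\eta\rfloor$. We obtain $j$ and $S''$. We claim that the determinant at any points of $S''$ is divisible by $p^{jkI(W,Y)}$.

Expand the elements of $A^0$ in the $y_i=\xi_i-\xi_i(P_0)$, where $P_0\in S''$. Order the monomials in the $y_i$ (and in $n$, if $\dim Y>k$) first by their degree in the $y_i$ and then lexicographically. Consider the least monomials of the non-zero elements of $A^0$; there are $\dim A^0$ of them. Since $y_i^lA^l\subset A^0$, at least $\dim A^l$ of them are divisible by $y_i^l$. Their degrees in the $y_i$ therefore add up to at least $kI(W,Y)$. Take a basis of the block adapted to the filtration by order in the $y_i$. An element of order $e$ is divisible by $p^{je}$ at every point of $S''$, and the claim follows.

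If $j=b$, we are done. Otherwise the pieces have at least $N^{H-(j+2)\eta}$ points each. Apply the inductive hypothesis to them, avoiding also the prime $p$, and use (\ref{eq:add}).
\end{proof}

\begin{prop}\label{prop:456}
In the homogeneous case, $\delta(N)\ll N^{\vartheta_d}$, where $\vartheta_4=13/10$, $\vartheta_5=79/50$ and $\vartheta_6=11/6$.
\end{prop}
\begin{proof}
Let $a=0.339$ if $d=4$, and $a=0.351$ if $d=5,6$. Form $S$ from the solutions with $q\le N^{da}$; by symmetry we may take $x_2>0$. For a fixed basis of $\Lambda$, all values $G(P)$ are $O(N^{(1+4a)\nu})$. By (\ref{eq:dim}), we have $I(\emptyset,\A^d)=(c_d+O(1/\nu))\nu h$, where
\[c_d=6\,\frac{\sum_j\binom dj\binom{d-2}{j-1}3^j/(j+1)}{\sum_j\binom dj\binom{d-2}{j-1}3^j}.\]
Thus $c_4=69/38$, $c_5=381/250$ and $c_6=369/281$. Lemma \ref{lem:tree}, with $Y=\A^d$, $\nu$ large and $\eta$ small, gives $\#S\ll N^{(1+4a)/c_d+\epsilon}$. The three values of $(1+4a)/c_d$ are less than $1.298$, $1.578$ and $1.831$.

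Now let $q>N^{da}$. For $d=4$, it is shown in \cite[\S4.4]{He1} that, for $N\le M\le N^3$, there are $O(MN^\epsilon)$ coprime pairs with $|\x|<2N$ for which $F(\x)$ is a square times an integer of absolute value at most $M$. We take $M\asymp N^{4-8a}=N^{1.288}$.

For $d=5,6$, consider $q\asymp N^{da'}$ with $a'\ge a$. There are $O(N^{d(1-2a')})$ choices of $\beta$. For each, $\alpha$ lies on the fibre of $X$ over $\beta$. This is a smooth intersection of $d-2$ quadrics in $\PP^{d-1}$, and so an irreducible curve of degree $2^{d-2}$. An irreducible curve of degree $D$ has $O(V^{2/D+\epsilon})$ rational points of height at most $V$, uniformly in the curve \cite[Lemma 5]{BH}. The exponent we obtain is $d(1-2a')+2^{3-d}a'+\epsilon$. It is less than $1.578$ for $d=5$ and less than $1.832$ for $d=6$.
\end{proof}

\subsection{Cubic polynomials and curves}
For the rest of this section we are in the polynomial case. Here (\ref{eq:dim}) reads
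\begin{equation}\label{eq:dim3}
\dim R_{u,v}=\tfrac12uv(u+2v)+O\bigl((u+v+1)^2\bigr).
\end{equation}
Hence $h=4\nu^3+O(\nu^2)$ and $I(\emptyset,\A^3)=(\frac14+O(1/\nu))\nu h$.

Let $\mathcal E$ be the set of integers of the form $\Pi(t)$, where $t\in\Q$ and $\Pi\in\Q[t]$ is a quartic with critical values $\theta_1,\theta_2,\theta_3$.

\begin{lem}\label{lem:thin}
The set $\mathcal E$ has $O(N^{1/4})$ elements in $[N,2N]$.
\end{lem}
\begin{proof}
By Riemann's existence theorem, the quartics $\Pi$ fall into finitely many classes under complex affine substitutions in $t$. A substitution taking one such quartic to another must match their three critical points according to their values. It is therefore unique, and so rational. Thus finitely many $\Pi$ account for $\mathcal E$. For each of them, $\Pi(t)\in\Z\cap[N,2N]$ forces $t$ to have bounded denominator and size $O(N^{1/4})$.
\end{proof}

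From now on, $S$ is formed from the solutions with $n\notin\mathcal E$.

\begin{lem}\label{lem:five}
Let $C$ be a curve of degree $O(1)$ containing at least $N^\epsilon$ points of $S$. Then its closure in $X$ has degree at least $5$ with respect to $\mathcal O(2,1)$.
\end{lem}
\begin{proof}
By B\'ezout's theorem, $C$ is defined over $\Q$. Clearly $n$ is not constant on $C$. Let $a$ and $b$ be its degrees with respect to $\mathcal O(1,0)$ and $\mathcal O(0,1)$, and suppose that $2a+b\le4$. By (\ref{eq:const}), $a\ne0$. So either $a=1$, and $\alpha$ maps $C$ birationally to a line, or $b=0$, and $C$ is the smooth conic over a fixed $\beta$.

In both cases $C$ has a rational parameter $(y_1:y_2)$ of polynomial size on $S$; for the conic, project from a point of $S$. Write $n=\Phi_1/\Phi_2$, where $\Phi_1,\Phi_2$ are coprime integral forms in $y_1,y_2$ of degree at most $4$. By interpolation at points of $S$, we may take their coefficients to have polynomial size.

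Suppose first that $\Phi_2$ has two distinct zeros. After a bounded change of variables, $\Phi_2=c\prod_i(y_1-\gamma_iy_2)$ with $\gamma_1\ne\gamma_2$. If $y_1,y_2$ are coprime and $n\in\Z$, then $\Phi_2(y_1,y_2)$ divides the resultant of $\Phi_1$ and $\Phi_2$. So the algebraic integers $c(y_1-\gamma_iy_2)$ divide a fixed non-zero integer of polynomial size, and generate one of $N^{o(1)}$ ideals. Each ideal has $(\log N)^{O(1)}$ generators with all conjugates $N^{O(1)}$. This is uniform in the field, since there are $O(1)$ units of bounded degree with bounded conjugates. Hence there are $N^{o(1)}$ pairs $(y_1,y_2)$, a contradiction.

So $n$ has a single pole, and is a polynomial $\Pi$ in a suitable rational parameter. This excludes the conic, on which $n$ has poles at the four points where $\alpha_1^2\beta_1=\alpha_2^2\beta_2=\alpha_3^2\beta_3$. Thus $a=1$ and $b\le2$. Write $\alpha$ and $\beta$ as forms over $K$ in $y_1,y_2$, of degrees $1$ and $b$. Then $\alpha^2\beta=\Psi_1-\theta\Psi_2$, where $\Psi_1,\Psi_2$ are rational forms and $n=\Psi_1/\Psi_2$. No two of the linear forms $\alpha_i$ are proportional: otherwise all three would be, by conjugation, and $a$ would be $0$.

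If $\alpha_1\nmid\Psi_2$, each $n-\theta_i$ has a multiple zero. Then $\Pi$ is a quartic with critical values $\theta_i$, and every point of $S\cap C$ has $n\in\mathcal E$. This is impossible. If $\alpha_1|\Psi_2$, then $\alpha_1\alpha_2\alpha_3$ divides both $\Psi_1$ and $\Psi_2$, and so $\beta_1$ is a constant times $\alpha_2\alpha_3$. The class of $\alpha\beta$ is then constant on $C$, contrary to (\ref{eq:const}).
\end{proof}

\begin{lem}\label{lem:curves}
Let $C_1,C_2,\dotsc$ be curves as in Lemma \ref{lem:five} that fill $\A^3$, and let $k_1,k_2,\dotsc$ be the ranks of their successive blocks. Then
\[\sum_i\binom{k_i}2\ge\Bigl(\frac54-O(1/\nu)\Bigr)\nu h.\]
\end{lem}
\begin{proof}
Consider one curve, with a block of rank $k\ge1$, and embed it by $\mathcal O(2,1)$. A general hyperplane section imposes at least $\min(5,i+1)$ conditions on forms of degree $i$. So the restriction $M$ of $R_{2l,l}$ to the curve has dimension at least $\sum_{i=0}^l\min(5,i+1)\ge5l-5$.

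We have $MA^l\subset A^0$. If $A^l\ne0$, comparing orders of vanishing at a smooth point gives $k\ge\dim A^l+\dim M-1$. Hence $\dim A^l\le\max(0,k+6-5l)$, and so $\sum_{l\ge1}\dim A^l\le k^2/10+O(k)$. Sum over the curves and use (\ref{eq:add}).
\end{proof}

\subsection{Cubic polynomials and surfaces}
The variety $X$ is now a smooth ample threefold in $\PP^2\times\PP^2$. By Lefschetz's theorem, its line bundles are the $\mathcal O(u,v)$. Their spaces of sections are the $R_{u,v}$, because line bundles on $\PP^2\times\PP^2$ have no first cohomology.

So the closure of a surface $Z$ meeting $U$ is the divisor of some $G_Z\in R_{u,v}$, and every form vanishing on $Z$ is a multiple of $G_Z$. We call $(u,v)$ the \emph{class} of $Z$. If $\deg Z\le\Delta$, then $u\le3\Delta$ and $v\le\Delta$. We say that $Z$ has
\begin{itemize}
\item \emph{type I} if its class is $(1,0)$, $(2,0)$, $(3,0)$ or $(0,1)$; we then put $e=u+v$;
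\item \emph{type II} if its class is $(1,1)$; we then put $e=3$;
\item \emph{type III} otherwise, that is, if $u+2v\ge4$.
\end{itemize}

\begin{lem}\label{lem:theta}
Any $2\nu+1$ distinct surfaces of the same class fill $\A^3$. Let $k_1,k_2,\dotsc$ be the ranks of their successive blocks, and put
\[\Theta=\frac{2\sqrt2}{3\nu h}\sum_jk_j^{3/2}.\]
Then, up to $O(1/\nu)$, we have $\Theta\ge\frac43\sqrt e$ for type I, $\Theta\ge\sqrt{9/2}$ for type II, and $\Theta\ge\sqrt6$ for type III.
\end{lem}
\begin{proof}
The elements of $R$ vanishing on the first $j$ surfaces form a space of dimension $T_j=\dim R_{2\nu-ju,\nu-jv}$. So the surfaces fill $\A^3$, and $k_j=T_{j-1}-T_j$. For type I, at most $2\nu/e+1$ of the $k_j$ are non-zero, and the bound follows from H\"older's inequality.

Put $c=3/4$ for type II and $c=1$ for type III, and write $x_+=\max(x,0)$. By (\ref{eq:dim3}) and the inequality of arithmetic and geometric means,
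\[\begin{aligned}T_j&=4\bigl(\nu-\tfrac u2j\bigr)_+(\nu-vj)_+\bigl(\nu-\tfrac{u+2v}4j\bigr)_++O(\nu^2)\\&\le4(\nu-cj)_+^3+O(\nu^2).\end{aligned}\]
Let $b_j=\sqrt{12c}\,(\nu-cj)_+$. Then $\sum_jb_j^3=3\sqrt{12c}\,\nu^4+O(\nu^3)$, while partial summation gives
\[\sum_jb_jk_j=\sum_j(b_j-b_{j+1})(h-T_j)\ge3\sqrt{12c}\,\nu^4-O(\nu^3).\]
Since $k_j^{3/2}\ge\frac32b_jk_j-\frac12b_j^3$, we get $\Theta\ge\sqrt{6c}-O(1/\nu)$.
\end{proof}

Surfaces of types I and II have small blocks. We make up for this by using the smallness of $z=1/n$. For $G\in R_{u,v}$, put $\tilde G(w,z)=z^vG(w,1/z)$. This is a polynomial in $z$, holomorphic for $|w_i|<10\rho$. By a \emph{square} we mean a real square contained in $\{|w_1|,|w_2|\le\rho\}$.

\begin{lem}\label{lem:real}
Let $Z$ have type I or II and class $(u,v)$. Let $0\le s<s+s'\le1$; if $v=1$, assume that $e(s+s')<1$.
\begin{enumerate}
\item Divide a square of side $\asymp N^{-s}$ into equal squares of side $\asymp N^{-s-s'}$. Then $O(N^{s'})$ of them contain the $w$ of a point of $S\cap Z$.
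\item Let $0\le\tau<1$; if $v=1$, assume that $es\le\tau$. Let $P_1,\dotsc,P_k\in S\cap Z$ have $w=w^0+O(N^{-s-s'})$, where $w^0=w(P_1)$. Let $\phi_1,\dotsc,\phi_k$ be holomorphic and $O(1)$ for $|w_i-w^0_i|<\rho N^{-s}$, $|z|<N^{-\tau}$. Then $\det(\phi_i(P_j))\ll N^{-\Sigma}$, where
\[\Sigma=\frac{2\sqrt2}3\sqrt{\frac{(1-\tau)s'}e}\;k^{3/2}-O(k).\]
\end{enumerate}
\end{lem}
\begin{proof}
Normalize $G_Z$ to have length $1$ in a fixed norm. Write $\tilde G_Z=g_0(w)+zg_1(w)$, where $g_1=0$ if $v=0$. We first show that $g_0$ has no zero of order greater than $e$ with $\Nm\alpha\ne0$.

This is clear if $v=0$. For the class $(0,1)$, we have $g_0=\sum c_j\alpha_j^{-2}$, and a double zero forces all $c_j$ to vanish. For the class $(1,1)$, we have $g_0=\sum c_{ij}\alpha_i\alpha_j^{-2}$. Suppose that it has a zero of order at least $4$; by rescaling, we may place the zero at $(1,1,1)$. The restriction to $(\alpha_1,1,1)$ involves only four powers of $\alpha_1$, so it vanishes identically. The same holds for the other two variables. Hence $(c_{ij})$ has zero diagonal, zero row sums and zero column sums. This makes $g_0$ a non-zero multiple of
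\[(\alpha_1\alpha_2\alpha_3)^{-2}(\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3)\prod_{i<j}(\alpha_i-\alpha_j),\]
which has order exactly $3$, a contradiction.

By compactness, at every $w$ with $|w_i|\le\rho$ some derivative of $g_0$ of order at most $e$ is $\gg1$, uniformly in $Z$. So $\max|g_0|\gg\lambda^e$ on any square of side $\lambda$.

(1) A real algebraic curve of degree $O(1)$ meets $O(N^{s'})$ of the small squares. If $v=0$, our points lie on such a curve. If $v=1$, they satisfy $|g_0(w)|\le C/N$ for some constant $C$. Since $e(s+s')<1$, every small square has a point where $|g_0|>2C/N$. So a small square containing one of our points meets the curve $|g_0|=2C/N$.

(2) Put $\omega=N^s(w-w^0)$ and $\zeta=N^\tau z$. Among the Taylor coefficients of $\tilde G_Z$ of order at most $e$ in $\omega$ alone, the largest is $\gg N^{-es}$. Divide $\tilde G_Z$ by it and call the result $g(\omega,\zeta)$. The terms of $\tilde G_Z$ of higher order, and those involving $\zeta$, are $O(N^{-es})$. Hence $g\ll1$ for $|\omega_i|<\rho$, $|\zeta|<1$. Thus $g$ lies in a compact family of holomorphic functions, each of which has order at most $e$ at the origin when restricted to $\zeta=0$.

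For each member of this family, we can choose linear coordinates $\omega_1,\omega_2$ and radii $r_1,r_2$ with the following property. For $|\omega_1|,|\zeta|\le r_1$, the function has no zero on $|\omega_2|=r_2$ and at most $e$ zeros inside. By Rouch\'e's theorem and compactness, finitely many choices serve the whole family, with $|g|\gg1$ on the circle. Weierstrass division by $g$, in its Cauchy integral form, shows that on $Z$, near the origin,
\[\phi_i=\sum_{l<e}\phi_{i,l}(\omega_1,\zeta)\,\omega_2^l,\]
where the $\phi_{i,l}$ are holomorphic and $O(1)$ for $|\omega_1|,|\zeta|<r_1$.

Expand the determinant in the monomials $\zeta^a\omega_1^b\omega_2^l$ with $l<e$. Only terms with $k$ distinct monomials survive. At our points, $\zeta\ll N^{-(1-\tau)}$ and $\omega_i\ll N^{-s'}$. So we may take $\Sigma$ to be the sum of the $k$ least weights $a(1-\tau)+bs'$ of these monomials. At most $e(x+2)^2/(2(1-\tau)s')$ of them have weight at most $x$, and the statement follows.
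\end{proof}

\subsection{The square-free sieve for cubic polynomials}
\begin{prop}\label{prop:main}
In the polynomial case, $\delta(N)\ll N^{4\sqrt2/9+\epsilon}$.
\end{prop}
\begin{proof}
Fix $m$ with $2\sqrt2/9<m<1/3$. Let $\eta$ be the reciprocal of a large integer, and put $Q=N^{2m\eta}$. We take $\nu$ large in terms of $m$, and $\kappa$ small in terms of $\nu$ and $\eta$. By Lemma \ref{lem:thin}, it is enough to derive a contradiction from
\[\#S\ge N^{2m}Q^3.\]
We shall find multiples $t_1,t_2,t_3\ge0$ of $\eta$ with $t_1+t_2+t_3=1$. They measure how far the points can be concentrated in space, on surfaces and on curves, respectively.

\smallskip
\emph{Step 1: a square.} Start with the square $|w_i|\le\rho$, and divide each square repeatedly into $\lceil N^{m\eta}\rceil^2$ equal squares. Apply Lemma \ref{lem:stop} to $S$ with these partitions and $b=1/\eta$, and put $t_1=j\eta$. We obtain a set $S_1$ that is $2\kappa$-spread in $\A^3$ and lies over a square $B$ of side at most $2\rho N^{-mt_1}$. If $t_1=1$, put $t_2=t_3=0$ and go to Step 3.

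Otherwise each piece has $\gg N^{2m(1-t_1)}Q^2$ points, and so is spread in a curve or a surface. If the pieces on curves make up a quarter of $S_1$, these curves fill $\A^3$; put $t_2=0$, $t_3=1-t_1$ and go to Step 3. If not, the pieces on surfaces make up a quarter of $S_1$. They then lie on at least $1/(8\kappa)$ distinct surfaces.

\smallskip
\emph{Step 2: surfaces.} For each of these surfaces $Z$, take a piece spread in it. Define $\sigma$ and $\pi$ by
\begin{center}\begin{tabular}{l|ccc}
type of $Z$& I & II & III\\ \hline
$\sigma$ & $2m$ & $m$ & $0$\\
$\pi$ & $0$ & $m/2$ & $m$
\end{tabular}\end{center}
If $\pi>0$, apply Lemma \ref{lem:hensel} to the piece with $p=p_Z\asymp N^{\pi\eta}$, and keep only the subset it provides.

We partition the piece as follows. At stage $j$ we use the squares obtained from $B$ by $j$ divisions into $\lceil N^{\sigma\eta}\rceil^2$ equal squares and, if $\pi>0$, the classes modulo $p^j$ as well. Note that $\sigma+2\pi=2m$. By Lemmas \ref{lem:hensel} and \ref{lem:real}(1), each cell splits into $O(Q)$ cells for as long as $j\eta<1-t_1$. The hypothesis of Lemma \ref{lem:real} holds because $2m<1$ for the class $(0,1)$, and $3m<1$ for the class $(1,1)$.

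Apply Lemma \ref{lem:stop} with $b=(1-t_1)/\eta$. Call the resulting set $S_Z$, and put $t_2=j\eta$ and $t_3=1-t_1-t_2$. If $t_3>0$, then $Z$ is filled by curves, each carrying a piece of $S_Z$ with $\gg N^{2mt_3}Q$ points. Since $\kappa$ is small, we can keep $2\nu+1$ surfaces with the same class and the same $t_2$. They fill $\A^3$.

\smallskip
\emph{Step 3: the points.} Suppose that $t_3>0$. We then have curves that fill $\A^3$; if they come from Step 2, we list them surface by surface. Apply Lemma \ref{lem:hensel} to the piece on each curve $C$, with a prime $p_C\asymp N^{2mt_3}$ different from the $p_Z$. Some class modulo $p_C$ contains $\gg Q$ points. By B\'ezout's theorem, no element of $R$ vanishes at all of them without vanishing on $C$. So we can choose points in this class at which the block of $C$ has non-zero determinant.

If $t_3=0$, choose the points for the block of each $Z$ in $S_Z$, or, if $t_1=1$, choose all the points in $S_1$, again so that the determinants are non-zero. In every case we obtain $P_1,\dotsc,P_h\in S_1$ such that
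\[D=|\det(G_i(P_j))|\ne0,\]
where $G_1,\dotsc,G_h$ is a fixed basis of $\Lambda$.

\smallskip
\emph{Step 4: a lower bound for $D$.} Consider a determinant of $k$ power series over $\Z_p$ in $r$ variables, evaluated at points of $(p^j\Z_p)^r$. Expanding in monomials, we see that it is divisible by $p^{j\Sigma}$, where $\Sigma$ is the sum of the degrees of the first $k$ monomials. We have $\Sigma=\binom k2$ for $r=1$, and $\Sigma\ge\frac{2\sqrt2}3k^{3/2}-O(k)$ for $r=2$.

Apply this to the blocks of the curves at the primes $p_C$, and to the blocks of the surfaces at the primes $p_Z$. Lemmas \ref{lem:curves} and \ref{lem:theta} give
\begin{equation}\label{eq:lower}
\frac{\log D}{\nu h\log N}\ge\pi\Theta t_2+\frac52mt_3-O(1/\nu).
\end{equation}
Here and below, the terms involving surfaces are omitted if $t_2=0$.

\smallskip
\emph{Step 5: an upper bound for $D$.} Let $w^B$ be the centre of $B$. For $\tau\ge t_1$, let $\|G\|_\tau$ be the $L^2$ mean of $\tilde G$ over the torus
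\[|w_i-w_i^B|=4\rho N^{-mt_1},\qquad|z|=2N^{-\tau}.\]
The monomials in $z$ and $w-w^B$ are orthogonal for this norm. Let $V_\tau=\|G_1\wedge\dotsb\wedge G_h\|_\tau$.

Give a monomial of degree $a$ in $z$ and degree $b$ in $w-w^B$ the weight $a+mb$. By the Cauchy--Binet formula, $V_{t_1}\ll N^{-t_1\Sigma}$, where $\Sigma$ is the sum of the $h$ least weights. At most $(x+2)^3/(6m^2)$ monomials have weight at most $x$. Hence
\[\Sigma\ge(\gamma-O(1/\nu))\nu h,\qquad\text{where }\gamma=\tfrac34(24m^2)^{1/3}.\]
Our condition $m>2\sqrt2/9$ says exactly that $\gamma>1$.

If $G\in R^l$ is regarded as an element of $R$, then $z^l$ divides $\tilde G$, and so $\|G\|_\tau\le N^{-l(\tau-t_1)}\|G\|_{t_1}$. Apply Hadamard's inequality to a basis that is orthonormal for $\|\cdot\|_{t_1}$ and adapted to the chain $R^l$. We get
\[V_\tau\le V_{t_1}N^{-(\tau-t_1)I(\emptyset,\A^3)}.\]

Take $\tau=1-t_2$ for types I and II, and $\tau=1$ otherwise. For any basis $\phi_1,\dotsc,\phi_h$ of $R$ orthonormal for $\|\cdot\|_\tau$, we have
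\[D\ll N^{\nu h}\,V_\tau\,|\det(\tilde\phi_i(P_j))|,\]
where $\tilde\phi_i$ is evaluated at $(w,1/n)$. The $\tilde\phi_i$ are $O(1)$ on the polydisc of half the radii above, so the last determinant is $O(1)$.

If $t_2>0$ and the type is I or II, we can do better. Choose the $\phi_i$ adapted to the filtration by vanishing on the successive surfaces. The matrix is then block triangular. Lemma \ref{lem:real}(2) applies to each diagonal block with $s=mt_1$ and $s'=\sigma t_2$, since $es\le t_1\le\tau$. Altogether,
\begin{equation}\label{eq:upper}
\frac{\log D}{\nu h\log N}\le1-\gamma t_1-\frac{\tau-t_1}4-\Theta\sqrt{\sigma/e}\;t_2+O(1/\nu),
\end{equation}
where the term with $\Theta$ is absent for type III.

\smallskip
\emph{Step 6: conclusion.} We have $\tau-t_1=t_3$ for types I and II, and $\tau-t_1=t_2+t_3$ otherwise. By (\ref{eq:lower}), (\ref{eq:upper}) and Lemma \ref{lem:theta},
\[1\ge\gamma t_1+\gamma't_2+\Bigl(\frac14+\frac52m\Bigr)t_3-O(1/\nu),\]
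where
\[\gamma'=\begin{cases}\frac43\sqrt{2m}&\text{for type I,}\\ \sqrt{9/2}\,\bigl(\sqrt{m/3}+m/2\bigr)&\text{for type II,}\\ \frac14+\sqrt6\,m&\text{for type III.}\end{cases}\]
Since $m>0.314$, the coefficients of $t_2$ and $t_3$ exceed $1.01$. As $\gamma>1$ and $t_1+t_2+t_3=1$, we have a contradiction for large $\nu$.
\end{proof}

\section{Square-free values of polynomials and forms}
It remains to put the estimates together.

\begin{thm}\label{thm:cubic}
Let $f\in\Z[x]$ be a cubic polynomial, irreducible over $\Q$. For every $\epsilon>0$,
\[\#\{1\le n\le N:f(n)\text{ square-free}\}=N\prod_p\Bigl(1-\frac{\ell(p^2)}{p^2}\Bigr)+O\bigl(N^{\frac{4\sqrt2}9+\epsilon}\bigr),\]
with an implied constant depending on $f$ and $\epsilon$ alone.
\end{thm}
\begin{proof}
Combine Propositions \ref{prop:sieve1} and \ref{prop:main}.
\end{proof}

\begin{thm}\label{thm:forms}
Let $F\in\Z[x_1,x_2]$ be a form of degree $d$, $3\le d\le6$, irreducible over $\Q$. For every $\epsilon>0$ and all real $N\ge1$, the number of $\x\in\Z^2$ with $|\x|\le N$ and $F(\x)$ square-free is
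\[4N^2\prod_p\Bigl(1-\frac{\ell_2(p^2)}{p^4}\Bigr)+O(N^{\vartheta_d+\epsilon}),\]
where
\[\vartheta_3=1,\qquad\vartheta_4=\frac{13}{10},\qquad\vartheta_5=\frac{79}{50},\qquad\vartheta_6=\frac{11}6,\]
with an implied constant depending on $F$ and $\epsilon$ alone. If the product is not zero, the exponent $\vartheta_3$ cannot be lowered.
\end{thm}
\begin{proof}
Combine Propositions \ref{prop:sieve2}, \ref{prop:three} and \ref{prop:456}. For the last assertion, note that the count is constant between consecutive integer values of $N$, while the main term grows by $\gg N$.
\end{proof}

\section{Earlier work and open questions}\label{sec:past}
The asymptotic formulae are due to Hooley \cite{Ho} for cubic polynomials and to Greaves \cite{Gr} for binary forms. The entries for forms in our first table are Helfgott's \cite{He1}; he sharpened the power of the logarithm for sextics in \cite{He2}. His theorem also covers reducible forms, which we have not treated.

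For cubic polynomials, \cite{He1} saves a power of $\log N$. Reuss \cite[Theorem 2]{Re} saves a power of $N$, which his statement leaves unspecified. His proof treats at least $N^{8/11}$ boxes separately when $q\asymp N$, and $8/11=0.727\dotsc$. An asymptotic formula for quartic polynomials was proved recently in \cite{OA}.

Several of our tools come from earlier work. Factoring in $K$ and applying a real determinant near $n=\infty$ is the approach of Heath-Brown \cite{HB2} and Reuss \cite{Re}. The real determinant method originates with Bombieri and Pila \cite{BP}, and the $p$-adic one with Heath-Brown \cite{HB1}. Passing down through subvarieties with small auxiliary primes goes back to Salberger \cite{Sa} and is developed in \cite{OA}, which also removes a thin set like $\mathcal E$. Averaging over the graded pieces of a filtration, as in Lemmas \ref{lem:tree}, \ref{lem:curves} and \ref{lem:theta}, is familiar from the theory of Okounkov bodies and from \cite{AZ}. What we believe to be new is the use of a single determinant for clusters on many subvarieties.

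We have not reached the natural goal for cubic polynomials, an error term $O(N^{1/2+\epsilon})$. Our exponent is already the threshold at which the count in Step 5 produces a first auxiliary surface, so a substantial improvement seems to need another idea. Nor have we reached $O(N^{1+\epsilon})$ for forms of degree $4$, $5$ and $6$. There Lemma \ref{lem:tree} uses no information on the degrees of subvarieties, and can probably be sharpened.

For a polynomial of degree $d$, the threshold analogous to $4\sqrt2/9$ is
\[\frac{d-1}2\left(\Bigl(1+\frac1d\Bigr)^d\Big/\binom{2d-2}{d-1}\right)^{1/(d-1)}.\]
For $d=6$ this is $0.995\dotsc$, which suggests that sextic polynomials may be within reach. We could not prove the bounds on subvarieties of intermediate dimension that this would require, and we make no claim in that case.

\end{document}
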